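\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sub}{\subseteq}
\newcommand{\ol}{\overline}
\newcommand{\ra}{\Rightarrow}
\newcommand{\lra}{\Leftrightarrow}
\newcommand{\sm}{\setminus}
\newcommand{\cS}{\mathcal S}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Conductors and Clifford regularity]{Conductors and Clifford regularity\\ with respect to the $v$- and $t$-operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the integral domains whose divisorial ideals form a Clifford semigroup, and we describe the constituent groups. Every seminormal domain turns out to have this property. We then classify all Clifford $t$-regular Noetherian domains. Finally we prove that $\ast$-stable domains have the $\ast$-finite character for every star operation of finite type, while a Clifford $t$-regular domain need not have the $t$-finite character.
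\end{abstract}

\maketitle

\section*{Introduction}

In what follows $R$ denotes an integral domain, not a field, with quotient field $K$. The word \emph{ideal} means nonzero fractional ideal, and ideals contained in $R$ are called \emph{integral}.

By a classical theorem, the divisorial ideals of $R$ form a group under $v$-multiplication exactly when $R$ is completely integrally closed \cite[Theorem 34.3]{Gi}. It is natural to ask when they form a disjoint union of groups, that is, a \emph{Clifford semigroup}. In this case $R$ is called \emph{Clifford $v$-regular}. The same definition can be given for any star operation $\ast$.

For the identity operation, the subject began with the work of Zanardo and Zannier on orders \cite{ZZ} and of Bazzoni and Salce on valuation domains \cite{BS}. Bazzoni settled the Noetherian and the integrally closed cases \cite{B1} and proved that Clifford regular domains have finite character \cite{B2}. Gabelli and Picozza extended much of this theory to the spectral star operations of finite type, such as the $w$-operation \cite{GP1}.

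The operations $t$ and $v$ are in general not spectral, and less is known about them. By results of Kabbaj and Mimouni \cite{KM1} and Halter-Koch \cite{HK}, a pseudo-integrally closed domain is Clifford $t$-regular if and only if it is a P$v$MD with $t$-finite character. Noetherian and Mori domains, where $t=v$, were studied in \cite{KM3, GP2}. The most complete result is a recent theorem of Isobe: a Noetherian domain satisfying Serre's condition $(S_2)$ is Clifford $v$-regular if and only if its localizations at the height-one primes are Arf rings \cite[Theorems 3.9 and 5.5]{I}. In these cases every $t$-finite $t$-ideal is $t$-invertible over its endomorphism ring, so regularity is close to stability. There are Noetherian Clifford $t$-regular domains for which this fails \cite[Example 2.4]{KM3}, and to our knowledge no general description was available, even for affine domains or for integrally closed Mori domains.

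Here we characterize Clifford $v$-regularity for all integral domains. In particular we characterize Clifford $t$-regularity for all Mori domains.

Section 1 contains the notation and two elementary lemmas.

In Section 2 we prove the main result, Theorem \ref{main}: $R$ is Clifford $v$-regular if and only if the conductor of each divisorial overring $E$ is the $v$-product of a $\dot v$-invertible ideal and a radical ideal of $E$. It follows that \emph{every seminormal domain, and so every integrally closed domain, is Clifford $v$-regular} (Corollary \ref{seminormal}).

In Section 3 we find the idempotents of the $v$-class semigroup and identify its constituent groups with explicit subgroups of class groups of overrings (Theorem \ref{groups}).

Section 4 deals with arbitrary Noetherian domains, for which we give a criterion on prime ideals (Theorem \ref{noeth}). For a universally catenary domain it says that $R$ is Clifford $t$-regular if and only if it is Arf in codimension one and seminormal in $\bigcap_{\hgt P=1}R_P$ (Corollary \ref{catenary}).

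In Section 5 we turn to the finite character theorem of Gabelli and Picozza \cite[Theorem 5.2]{GP1}, which assumes $\ast$ spectral. For any $\ast$ of finite type, we show that a nonzero element of a Clifford $\ast$-regular domain lies in only finitely many $\ast$-maximal ideals that are not $\ast$-idempotent (Theorem \ref{FC}). Thus $\ast$-stable domains have the $\ast$-finite character. The idempotent ideals are a real exception: we construct an integrally closed Clifford $t$-regular domain without the $t$-finite character (Theorem \ref{counter}). We do not classify the Clifford $t$-regular domains on which $t\neq v$.

\section{Preliminaries and notation}

For ideals $I$ and $J$ we write $(I:J):=\{a\in K\,;\ aJ\sub I\}$ and $E(I):=(I:I)$.

A \emph{star operation} is a closure operation $I\mapsto I^\ast$ on the ideals of $R$ such that $R^\ast=R$ and $(aI)^\ast=aI^\ast$ for $0\neq a\in K$. If $I=I^\ast$, then $I$ is a \emph{$\ast$-ideal}. We use freely that $(I^\ast J)^\ast=(IJ)^\ast$ and that $(I^\ast:J)=(I^\ast:J^\ast)$ is a $\ast$-ideal. The operation is \emph{of finite type} if $I^\ast$ is always the union of the ideals $F^\ast$ with $F\sub I$ finitely generated. Ideals of the form $F^\ast$, with $F$ finitely generated, are \emph{$\ast$-finite}.

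The $v$-operation is given by $I^v:=(R:(R:I))$, and $v$-ideals are called \emph{divisorial}. The $t$-operation is the operation of finite type that agrees with $v$ on finitely generated ideals. One has $t=v$ when $R$ is \emph{Mori}, that is, when the integral divisorial ideals satisfy the ascending chain condition. The $v$-operation of an overring $E$ is denoted by $v_E$; the unadorned symbol $v$ and the word divisorial refer to $R$.

The $\ast$-ideals form a semigroup under $(I,J)\mapsto (IJ)^\ast$. Its quotient by the principal ideals is the \emph{$\ast$-class semigroup} $\cS_\ast(R)$. An ideal $I$ is \emph{$\ast$-regular} if $I^\ast=(I^2Y)^\ast$ for some ideal $Y$. The domain $R$ is \emph{Clifford $\ast$-regular} if all its ideals are $\ast$-regular; equivalently, $\cS_\ast(R)$ is a disjoint union of groups. If these groups are all trivial, $R$ is \emph{Boole $\ast$-regular}.

A $\ast$-ideal $T$ is \emph{$\ast$-idempotent} if $(T^2)^\ast=T$. In this case
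\begin{equation}\label{idem}
T\sub E(T)\qquad\text{and}\qquad (E(T):T)=(T:T^2)=E(T).
\end{equation}

If an overring $E$ is a $\ast$-ideal, an ideal $A$ of $E$ is \emph{$\dot\ast$-invertible} when $(AB)^\ast=E$ for some ideal $B$ of $E$. We call $R$ \emph{$\ast$-stable} if each $\ast$-ideal $I$ is $\dot\ast$-invertible in $E(I)$. Clearly such a domain is Clifford $\ast$-regular. We count $E$ itself among the radical ideals of $E$.

The first lemma is known; see \cite[Proposition 4.2]{HK} and \cite[Lemmas 1.2 and 1.3]{GP1}.

\begin{lemma}\label{basic}
Let $I$ be a $\ast$-ideal, $E:=E(I)$ and $X:=(E:I)=(I:I^2)$. Then $I$ is $\ast$-regular if and only if $I=(I^2X)^\ast$. In this case $T:=(IX)^\ast$ is $\ast$-idempotent, $I=(IT)^\ast$ and $(E:T)=(E:IX)=E$.
\end{lemma}
\begin{proof}
If $I=(I^2Y)^\ast$, then $Y\sub X$, and so $I=(I^2X)^\ast=(IT)^\ast$. Multiplying by $X$ gives $T=(T^2)^\ast$. Finally $(E:IX)=(I:I^2X)=(I:I)$.
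\end{proof}

By a \emph{divisorial overring} we mean an overring of $R$ that is a divisorial fractional ideal of $R$. If $I$ is divisorial, $E(I)=(R:I(R:I))$ is such an overring.

\begin{lemma}\label{over}
Let $E$ be a divisorial overring, with conductor $C:=(R:E)$.
\begin{enumerate}
\item[(1)] $E=(R:C)=E(C)$.
\item[(2)] If $I$ is an ideal of $E$, then $I^v=(C:(R:I))$ is an ideal of $E$ and $I^v\sub I^{v_E}$.
\item[(3)] If $R$ is Clifford $v$-regular, then $E$ is Clifford $v_E$-regular.
\end{enumerate}
\end{lemma}
\begin{proof}
An $E$-module is contained in $R$ if and only if it is contained in $C$. So for each ideal $Y$ of $E$ we have $(R:Y)=(C:Y)$, and this is again an ideal of $E$. Taking $Y=C$ gives (1), and taking $Y=(R:I)$ gives the formula in (2). Moreover $(E:Y)=(R:CY)$ is divisorial, whence $I^v\sub I^{v_E}$. For (3), apply $v_E$ to an equality $I^v=(I^2Y)^v$, where $I$ is an ideal of $E$.
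\end{proof}

\section{Conductors}

Radical ideals enter the theory in two ways. First, regularity forces the idempotents to be radical.

\begin{lemma}\label{radical}
If $R$ is Clifford $\ast$-regular, each $\ast$-idempotent $T$ is a radical ideal of $E(T)$.
\end{lemma}
\begin{proof}
Let $y\in E(T)$ be such that $y^2\in T$, and set $I:=T+yE(T)$. From $T^2\sub I^2\sub T$ we get $(I^2)^\ast=T$. By regularity $I^\ast=(I^2Y)^\ast=(TY)^\ast$ for some $Y$. Hence $I^\ast=(T^2Y)^\ast=(TI)^\ast\sub T$, and $y\in T$.
\end{proof}

In the other direction, duality with respect to a radical ideal produces regularity.

\begin{lemma}\label{key}
Let $I$ be a divisorial ideal and $E:=E(I)$. If $(R:E)=(T:B)$, where $T$ is a radical ideal of $E$ and $B$ is any ideal of $E$, then $I$ is $v$-regular.
\end{lemma}
\begin{proof}
Set $X:=(E:I)=(I:I^2)$ and $J:=(I^2X)^v\sub I$. By Lemma \ref{over}(2),
$$I=(T:Y),\qquad J=(T:Z),$$
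where $Y:=B(R:I)$ and $Z:=B(R:J)$. Since $YI\sub T\sub E$, we have $Y\sub X$.

Let $z\in Z$, so that $zI^2X\sub T$. Then $zI^2Y\sub T$, that is $zI^2\sub I$. This means that $z\in X$. Consequently
$$zI\sub E\qquad\text{and}\qquad (zI)^2\sub zI^2X\sub T.$$
As $T$ is radical in $E$, it follows that $zI\sub T$. Thus $I\sub (T:Z)=J$.
\end{proof}

\begin{theorem}\label{main}
For any domain $R$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $R$ is Clifford $v$-regular;
\item[(ii)] for each divisorial overring $E$, we have $(R:E)=(AT)^v$, where $A$ is a $\dot v$-invertible ideal of $E$ and $T$ is a radical ideal of $E$ that is divisorial;
\item[(iii)] for each divisorial overring $E$, we have $(R:E)=(T:B)$, where $T$ is a radical ideal of $E$ and $B$ is an ideal of $E$.
\end{enumerate}
Under these conditions, with $C:=(R:E)$, one can take
$$A=C^{v_E},\qquad B=(E:C),\qquad T=T_E:=(C(E:C))^v.$$
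Moreover $C\sub T_E$, $(E:T_E)=E$, and $I^v=(T_E:(T_E:I))$ for each ideal $I$ of $E$.
\end{theorem}
\begin{proof}
(i) $\ra$ (ii) Define $A$, $B$ and $T$ as in the last part of the statement, so that $A=(E:B)$. The ideal $C$ is divisorial and $E(C)=E$. By Lemma \ref{basic}, $T$ is $v$-idempotent, $C=(CT)^v$ and $(E:T)=(E:CB)=E$. Since $1\in B$, we have $C\sub T\sub E$. Also $E\sub E(T)\sub (E:T)=E$, so $T$ is a radical ideal of $E$ by Lemma \ref{radical}.

Next,
$$(R:T)=((R:C):B)=(E:B)=A,$$
and so $T=(R:A)$. The $E$-module $AT$ is contained in $R$, hence in $C$. Therefore $C=(CT)^v\sub (AT)^v\sub C$, that is $C=(AT)^v$.

It remains to see that $A$ is $\dot v$-invertible. Consider the divisorial ideal $C':=(T:B)$. It is an ideal of $E$ and $C\sub C'\sub A$; hence $(E:C')=B$. If $a\in E(C')$, then $aCB\sub C'B\sub E$, so $a\in (E:CB)=E$. Thus $E(C')=E$. Applying Lemma \ref{basic} to $C'$, and using $C'\sub A$ and $C'B\sub T$, we obtain
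$$C'=(C'\cdot C'B)^v\sub (AT)^v=C.$$
So $C=(T:B)=(R:AB)$, and $(AB)^v=(R:C)=E$.

(ii) $\ra$ (iii) Let $B$ be an ideal of $E$ with $(AB)^v=E$. Then $CB\sub (ABT)^v=T$. Conversely, if $aB\sub T$ with $a\neq 0$, then $a\in (aAB)^v\sub (AT)^v=C$. Hence $C=(T:B)$.

(iii) $\ra$ (i) follows from Lemma \ref{key}.

\smallskip
Only the last formula is still to be proved. Let $I$ be an ideal of $E$. The ideal $(T_E:(T_E:I))$ is divisorial and contains $I$, so it contains $I^v$. On the other hand $I^v=(T_E:Y)$ with $Y:=B(R:I)$, by Lemma \ref{over}(2). Since $Y\sub (T_E:I)$, the reverse inclusion holds too.
\end{proof}

Recall that $R$ is \emph{seminormal} in an overring $D$ if $y\in D$ and $y^2,y^3\in R$ imply $y\in R$. For $D=K$ one simply says that $R$ is seminormal. The fact that seminormality makes conductors radical goes back to Traverso \cite{Tr}.

\begin{cor}\label{seminormal}
Every seminormal domain is Clifford $v$-regular. In particular, the divisorial ideals of any integrally closed domain form a disjoint union of groups.
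\end{cor}
\begin{proof}
Let $E$ be a divisorial overring with conductor $C$, and let $y\in E$ be such that $y^2\in C$. For each $e\in E$, both $(ye)^2$ and $(ye)^3$ belong to $C\sub R$. So $yE\sub R$, that is $y\in C$. Hence condition (iii) of Theorem \ref{main} holds with $T=C$ and $B=E$.
\end{proof}

\begin{cor}\label{mori}
A Mori domain, or more generally a domain on which $t=v$, is Clifford $t$-regular if and only if it satisfies the conditions of Theorem \ref{main}. In particular, every seminormal Mori domain is Clifford $t$-regular.
\end{cor}

\begin{remark}
(1) In Corollary \ref{seminormal} one cannot replace $v$ by $t$, because a Pr\"ufer domain without finite character is not Clifford $t$-regular \cite[Theorem 3.2]{KM1}.

(2) A link between seminormality and Clifford semigroups also appears in work of Geroldinger and Zhong on C-monoids \cite{GZ}. Their class semigroup is defined by a congruence on an ambient factorial monoid and is a different object from $\cS_v(R)$.
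\end{remark}

\section{The constituent groups}

The constituent groups of the $t$-class semigroup have been computed for P$v$MDs with $t$-finite character \cite{KM2} and for Noetherian $(S_2)$ domains \cite[Theorem 5.5]{I}. We now compute those of $\cS_v(R)$ for every Clifford $v$-regular domain.

An idempotent class of $\cS_v(R)$ contains exactly one $v$-idempotent. Indeed, if $I$ is divisorial and $(I^2)^v=aI$, then $a^{-1}I$ is $v$-idempotent; and if $T$ and $aT$ are both $v$-idempotent, then $a^2T=aT$, so $aT=T$. We denote by $G_T$ the maximal subgroup of $\cS_v(R)$ with identity $[T]$. It consists of the classes of the divisorial ideals $I$ such that $(IT)^v=I$ and $(II')^v=T$ for some ideal $I'$. For an overring $E$, we let $\Cl_v(E)$ be the group of $v_E$-invertible $v_E$-ideals modulo principal ideals.

\begin{theorem}\label{groups}
Let $R$ be Clifford $v$-regular and let $E$ be a divisorial overring.
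\begin{enumerate}
\item[(1)] The $v$-idempotents $T$ with $E(T)=E$ are precisely the inverse images in $E$ of the annihilator ideals of the reduced ring $E/T_E$.
\item[(2)] For such a $T$, the map $I\mapsto I^{v_E}$ induces an isomorphism
$$G_T\cong\{[A]\in \Cl_v(E)\,;\ T\sub (A(E:A))^v\}.$$
\item[(3)] $G_{T_E}\cong\Cl_v(E)$.
\end{enumerate}
As $E$ and $T$ vary, the groups $G_T$ form a partition of $\cS_v(R)$.
\end{theorem}
\begin{proof}
(1) Since $(E:T_E)=E$, the inverse images of the annihilators are the ideals $(T_E:Y)$, where $Y$ is an ideal of $E$ with $T_E\sub Y\sub E$. Let $T$ be one of them. It is divisorial and $T_E\sub T\sub E$, so $E\sub E(T)\sub (E:T)\sub (E:T_E)=E$. By Lemma \ref{basic}, $T=(T^2E)^v=(T^2)^v$.

Conversely, let $T$ be $v$-idempotent with $E(T)=E$ and set $Y:=(T_E:T)$. By \eqref{idem} we have $T_E\sub Y\sub (E:T)=E$, and $T=(T_E:Y)$ by Theorem \ref{main}.

(2) Let $I$ be divisorial, with $(IT)^v=I$ and $(II')^v=T$. Then $I$ is an ideal of $E$; set $A:=I^{v_E}$. Since $II'\sub E$, we have $I'\sub (E:I)=(E:A)$, and so $T\sub (A(E:A))^v$. As $T^{v_E}=E$ by \eqref{idem}, $A$ is $v_E$-invertible. By Lemma \ref{over}(2), the map is a homomorphism. Moreover
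$$I=(IT)^v\sub (AT)^v=(AI'I)^v\sub (EI)^v=I.$$
Thus $I=(AT)^v$. If $A$ is principal, then $[I]=[T]$; so the map is injective.

Now let $A$ be a $v_E$-ideal with $T\sub (A(E:A))^v$, and set $I:=(AT)^v$. Then $(IT)^v=I$ and
$$T=(T^2)^v\sub (TA(E:A))^v\sub T.$$
Hence $(I(E:A))^v=T$, so $[I]\in G_T$. Finally $I^{v_E}=(AT)^{v_E}=A$.

(3) If $A$ is $v_E$-invertible and $U:=A(E:A)$, then $(T_E:U)\sub (E:U)=E$. So $U^v=(T_E:(T_E:U))$ contains $T_E$, and (2) applies.

The last assertion holds because the endomorphism ring of any $v$-idempotent is a divisorial overring.
\end{proof}

\begin{cor}
A domain $R$ is Boole $v$-regular if and only if it satisfies the conditions of Theorem \ref{main} and $\Cl_v(E)=0$ for each divisorial overring $E$. For a seminormal domain the second condition alone suffices.
\end{cor}

\section{The Noetherian case}

In this section $R$ is Noetherian, so that $t=v$ and each divisorial overring is a finite $R$-module. Colons of ideals commute with localization. Hence so does the $v$-operation, and Clifford $v$-regularity passes to localizations.

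Let $(R,M)$ be local and not a DVR. Then $M$ is not invertible, so $(R:M)=E(M)$. Assume that $E:=E(M)$ is different from $R$, as always happens in dimension one. Then $E$ is a divisorial overring with conductor $M$. If $I$ is divisorial and not principal, then $I(R:I)\sub M$, and so $E(I)=(R:I(R:I))\supseteq E$. By Lemma \ref{over}(2), we obtain
\begin{equation}\label{dual}
I=(M:(R:I))
\end{equation}
for each divisorial ideal $I$ that is an $E$-module, in particular for each nonprincipal one.

Let $(S,\fn)$ be a one-dimensional local Noetherian domain. We call the localizations of the semilocal ring $E(\fn)$ at its maximal ideals the \emph{successors} of $S$. We use Arf rings only through Lipman's criterion \cite[Corollary 1.10 and Theorem 2.2]{L}: \emph{$S$ is Arf if and only if the maximal ideal of $S$, and that of each iterated successor of $S$, is principal in its endomorphism ring.} Thus $S$ is Arf if and only if $\fn$ is principal in $E(\fn)$ and the successors of $S$ are Arf.

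The next lemma is contained in \cite[Theorem 3.4]{I}. We include a short proof.

\begin{lemma}\label{arf}
If $(S,\fn)$ is Arf, each $v_S$-ideal $I$ is invertible in $E(I)$.
\end{lemma}
\begin{proof}
We use induction on the length of $E(I)/S$, and we may assume that $I$ is not principal. Then $S\subsetneq S_1:=E(\fn)\sub E(I)$. Since $\fn$ is principal in $S_1$, \eqref{dual} shows that $I$ is a $v_{S_1}$-ideal. For each maximal ideal $N$ of $S_1$, the ring $(S_1)_N$ is Arf and $E(I)_N/(S_1)_N$ has smaller length than $E(I)/S$. So $I_N$ is invertible in $E(I)_N$ for all $N$, and the claim follows.
\end{proof}

\begin{theorem}\label{noeth}
For a Noetherian domain $R$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $R$ is Clifford $t$-regular;
\item[(ii)] for each nonzero prime $P$ of $R$ and each prime $N$ of $E:=(P:P)$ lying over $P$:
\begin{itemize}
\item[(a)] if $\hgt N=1$, then $E_N$ is Arf and $PE_N$ is principal;
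\item[(b)] if $\hgt N\geq 2$, then $PE_N=NE_N$.
\end{itemize}
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\ra$ (ii) After localizing, we may assume that $R$ is local with maximal ideal $P=M$. If $E=R$, then either $R$ is a DVR or $\dim R\geq 2$, and there is nothing to prove. So let $E\neq R$; its conductor is $M$.

Set $S:=E_N$, $\fn:=NS$ and $\fa:=MS$. The ideal $\fa$ is $\fn$-primary. By Theorem \ref{main}, $T_ES$ is a radical ideal containing $\fa$, so it is $\fn$ or $S$. The same theorem gives, on localizing at $N$,
$$\fa=(T_ES:(S:\fa))\qquad\text{and}\qquad (S:\fa(S:\fa))=S.$$
If $(S:\fn)=S$, then $\hgt N\geq 2$ and $(S:\fa)=S$. The first equality becomes $\fa=T_ES$, whence $\fa=\fn$. If $(S:\fn)\neq S$, the second equality shows that $\fa(S:\fa)\not\sub\fn$. So $\fa$ is principal, and $\hgt N=1$ by the principal ideal theorem. This proves (b) and the second half of (a).

By Lemma \ref{over}(3), $E_N$ is Clifford regular with respect to its own $v$-operation. What we have just proved shows that, in any one-dimensional local Noetherian domain with this property, the maximal ideal is principal in its endomorphism ring and the successors have the property again. Hence such a domain is Arf, which completes (a).

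(ii) $\ra$ (i) Suppose that a divisorial ideal $I$ is not $v$-regular. Set $X:=(I:I^2)$ and $J:=(I^2X)^v\subsetneq I$. Condition (ii) is preserved by localization. Localizing at a minimal prime of the support of $I/J$, we may assume that $(R,M)$ is local and that $M^kI\sub J$ for some $k\geq 1$.

Clearly $I$ is not principal, so $R$ is not a DVR. If $(R:M)=R$, then $(M^k)^v=R$ and $I=(M^kI)^v\sub J$, which is false. Hence $E:=E(M)\neq R$. Both $I$ and $J$ are $E$-modules and satisfy \eqref{dual}.

Choose a maximal ideal $N$ of $E$ with $I_N\neq J_N$, and set $S:=E_N$ and $\fn:=NS$. Since $I_N^2(I_N:I_N^2)\sub J_N$, the ideal $I_N$ is not invertible in $E(I_N)$.

If $\hgt N=1$, then $MS$ is principal, so $I_N$ is a $v_S$-ideal by \eqref{dual}. As $S$ is Arf, this contradicts Lemma \ref{arf}.

If $\hgt N\geq 2$, then $\fn=MS$ is not principal and $(S:\fn)=E(\fn)=E(M)_N=S$. By \eqref{dual}, $J_N=(\fn:Z)$ with $Z:=(R:J)S$. Now $\fn^kI_NZ\sub J_NZ\sub S$, so $I_NZ\sub (S:\fn^k)=S$. But $I_NZ\not\sub\fn$, because $I_N\not\sub J_N$. Thus $I_N$ is invertible in $S$, again a contradiction.
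\end{proof}

If $R$ satisfies $(S_2)$, then $E(PR_P)=R_P$ whenever $\hgt P\geq 2$, and Theorem \ref{noeth} reduces to Isobe's criterion. The next corollary applies, for instance, to all affine domains and all complete local domains. We set $R^{(1)}:=\bigcap_{\hgt P=1}R_P$.

\begin{cor}\label{catenary}
Let $R$ be a universally catenary Noetherian domain. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $R$ is Clifford $t$-regular;
\item[(ii)] $R_P$ is Arf when $\hgt P=1$, and $PR_P$ is a radical ideal of $E(PR_P)$ when $\hgt P\geq 2$;
\item[(iii)] $R_P$ is Arf when $\hgt P=1$, and $R$ is seminormal in $R^{(1)}$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) $\lra$ (ii) By the dimension formula \cite[Theorem 15.6]{M}, we have $\hgt N=\hgt P$ in Theorem \ref{noeth}. Condition (a), for all $N$ over $P$, says that $R_P$ is Arf. Condition (b), for all $N$ over $P$, says that $PR_P$ is radical in $E(PR_P)$.

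(ii) $\ra$ (iii) Suppose that $y\in R^{(1)}\sm R$ and $y^2,y^3\in R$. Replacing $y$ by a suitable $R$-multiple, we may assume that $P:=(R:_Ry)$ is prime. Then $y\notin R_P$, so $\hgt P\geq 2$. We have $y\in (R_P:PR_P)=E(PR_P)$, and $y^2\in P$ because $y^3\in R$. By (ii), $y\in PR_P$, a contradiction.

(iii) $\ra$ (ii) Let $\hgt P\geq 2$, $y\in E(PR_P)$ and $y^2\in PR_P$. Multiplying $y$ by an element of $R\sm P$, we may assume that $y\in E(P)$ and $y^2\in P$. Then $y^3\in P$, and $y\in R^{(1)}$ since $yP\sub R$. So $y\in R$, and therefore $y\in P$.
\end{proof}

\begin{remark}\label{explicit}
Let $R$ be Noetherian and Clifford $t$-regular, let $E$ be a divisorial overring, and let $N_1,\dots,N_r$ ($r\geq 0$) be the minimal primes of $T_E$. If $U\sub E$ and $(E:U)=E$, then $U^v=(T_E:(T_E:U))$ is the intersection of the $N_i$ that contain $U$. So Theorem \ref{groups} takes the following form. There are $2^r$ idempotents with endomorphism ring $E$, namely the ideals $\bigcap_{i\in\sigma}N_i$ with $\sigma\sub\{1,\dots,r\}$. The group attached to $\sigma$ consists of the classes in $\Cl_v(E)$ that are principal at $N_j$ for every $j\notin\sigma$.
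\end{remark}

\begin{example}
(1) Let $D:=\mathbb C[[x,y,z]]/(xy-z^n)$, $n\geq 2$, with maximal ideal $M$, and let $R:=\mathbb R+M$. This ring is Noetherian and seminormal, hence Clifford $t$-regular, and it does not satisfy $(S_2)$. Its divisorial overrings are $R$ and $D$, and $T_D=M$. By Remark \ref{explicit}, $\cS_t(R)$ is the union of the trivial groups $\{[R]\}$ and $\{[D]\}$ and of $G_M\cong\Cl_v(D)\cong\mathbb Z/n\mathbb Z$.

(2) Under $(S_2)$, Isobe shows that Clifford $v$-regularity is also equivalent to being \emph{strictly closed}. This means that $R$ contains each $a$ in its integral closure $D$ such that $a\otimes 1=1\otimes a$ in $D\otimes_RD$. The equivalence fails without $(S_2)$. Let $k$ be a field, $D:=k[[x,y]]$, $Q:=(x^2,y)D$ and $R:=k+Q$. Then $D=R+kx$, and $x\otimes 1\neq 1\otimes x$ already in $D/Q\otimes_kD/Q$. So $R$ is strictly closed. However $x\in R^{(1)}\sm R$ and $x^2,x^3\in R$, so $R$ is not Clifford $t$-regular.
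\end{example}

\section{The $\ast$-finite character}

In this section $R$ is again arbitrary and $\ast$ is of finite type. Two integral ideals are \emph{$\ast$-comaximal} if $(I+J)^\ast=R$. The \emph{$\ast$-maximal ideals} are the maximal proper integral $\ast$-ideals, and $R$ has the \emph{$\ast$-finite character} if no nonzero element lies in infinitely many of them.

A Clifford $\ast$-regular domain is known to have the $\ast$-finite character when $\ast$ is spectral \cite[Theorem 5.2]{GP1} and when $R$ is a P$\ast$MD \cite[Theorem 6.11]{HK}. For $\ast=t$, it is also known when each $t$-prime lies in a unique $t$-maximal ideal \cite[Corollary 5.8]{GP1}. The following theorem needs no such hypothesis. The idea of adding up modules attached to a comaximal family is taken from the proof of \cite[Theorem 5.2]{GP1}.

\begin{theorem}\label{FC}
Let $\ast$ be of finite type, let $R$ be Clifford $\ast$-regular and let $0\neq x\in R$. In any family of pairwise $\ast$-comaximal integral $\ast$-ideals containing $x$, all but finitely many members are $\ast$-idempotent.
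\end{theorem}
\begin{proof}
Otherwise there is such a family $I_1,I_2,\dots$ in which no member is $\ast$-idempotent. Set $E_n:=E(I_n)$ and $X_n:=(E_n:I_n)$. Then $R\sub E_n\sub X_n$ and $I_n^2X_n\sub I_n\sub R$. Let
$$H_m:=X_1+\dots+X_m,\qquad H:=\bigcup_{m\geq 1}H_m.$$
Since $x^2H\sub R$, the module $H$ is an ideal. So $H^\ast=(H^2Z)^\ast$ for some ideal $Z$. As $1\in H$ and $\ast$ is of finite type, $1\in (H_m^2Z)^\ast$ for some $m$. Multiplying by $H^2$ we get
$$H^2\sub (H_m^2H)^\ast.$$

Fix $n>m$ and let $y\in I_nX_n^2$. Then $y\in (I_nH_m^2H)^\ast$, and so $y\in (I_nH_m^2H_s)^\ast$ for some $s\geq n$. Let $Q$ be the product of the ideals $I_j^2$ with $j\leq s$ and $j\neq n$. We have $QH_m\sub R$ and $QH_s\sub X_n$, whence
$$Q^3y\sub (I_nX_n)^\ast\sub E_n.$$
Also $I_ny\sub I_n^2X_n^2\sub E_n$. Since $(Q^3+I_n)^\ast=R$ and $E_n$ is a $\ast$-ideal, it follows that $y\in E_n$.

Thus $I_nX_n^2\sub E_n$. By Lemma \ref{basic}, $X_n\sub (E_n:I_nX_n)=E_n$, and then $I_n=(I_n^2X_n)^\ast=(I_n^2)^\ast$. This is a contradiction.
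\end{proof}

For spectral operations, part (2) below was proved in \cite[Theorem 1.9]{GP}.

\begin{cor}\label{corFC}
Let $\ast$ be a star operation of finite type.
\begin{enumerate}
\item[(1)] In a Clifford $\ast$-regular domain, each nonzero element lies in only finitely many $\ast$-maximal ideals that are not $\ast$-idempotent.
\item[(2)] Every $\ast$-stable domain has the $\ast$-finite character.
\item[(3)] A Clifford $\ast$-regular domain has the $\ast$-finite character if none of its proper integral $\ast$-finite $\ast$-ideals is $\ast$-idempotent.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Distinct $\ast$-maximal ideals are $\ast$-comaximal.

(2) If a $\ast$-idempotent $T$ is $\dot\ast$-invertible in $E(T)$, then \eqref{idem} gives $T=E(T)$, so $1\in T$. Hence no $\ast$-maximal ideal is $\ast$-idempotent, and (1) applies.

(3) If the $\ast$-finite character fails, some nonzero element lies in infinitely many pairwise $\ast$-comaximal proper $\ast$-finite $\ast$-ideals \cite[Corollary 4]{DZ} (see also \cite[Theorem 5.1(1)]{GP1}). Now apply Theorem \ref{FC}.
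\end{proof}

When $\ast$ is spectral, we have $F^\ast R_M=FR_M$ for each ideal $F$ and each $\ast$-maximal ideal $M$. So the hypothesis of (3) holds by Nakayama's lemma, and we recover the theorem of Gabelli and Picozza. That theorem does not extend to the $t$-operation.

\begin{theorem}\label{counter}
There exists an integrally closed Clifford $t$-regular domain without the $t$-finite character.
\end{theorem}
\begin{proof}
Let $k$ be a field, $L:=k(u)$ a rational function field, $\Omega$ the Cantor set and $\Lambda$ the ring of locally constant functions $\Omega\to L$. Consider the polynomial ring $D:=L[x,y,\{z_\lambda\}_{\lambda\in\Lambda}]$, which is a UFD. Let $\pi\colon D\to\Lambda$ be the surjective $L$-algebra map with $\pi(x)=\pi(y)=0$ and $\pi(z_\lambda)=\lambda$. We write $f(\omega)$ for $\pi(f)(\omega)$ and set
$$R:=\{f\in D\,;\ f(\omega)\in k\text{ for all }\omega\in\Omega\}.$$
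Since $xD\sub R$, the ring $D$ is a fractional overring of $R$. As $D$ is integrally closed and $k$ is algebraically closed in $L$, the domain $R$ is integrally closed.

Call an $R$-submodule $I$ of $D$ \emph{primitive} if no prime element of $D$ divides all its elements. In this case $(D:I)=D$, and $I$ contains a primitive finitely generated submodule. Products of primitive modules are primitive, and every ideal of $R$ is a scalar multiple of a primitive module. For $\omega\in\Omega$, the set $I(\omega):=\{f(\omega)\,;\ f\in I\}$ is a $k$-subspace of $L$.

For a $k$-subspace $W$ of $L$, put $W^\perp:=\{a\in L\,;\ aW\sub k\}$ and $\ol W:=W^{\perp\perp}$. Then $\ol W=W$ if $\dim W\leq 1$, and $\ol W=L$ otherwise. We claim that, for $I$ primitive,
\begin{equation}\label{tclosure}
I^t=\{f\in D\,;\ f(\omega)\in \ol{I(\omega)}\text{ for all }\omega\in\Omega\}.
\end{equation}

First, $(R:I)\sub (D:I)=D$, and so
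\begin{equation}\label{inverse}
(R:I)=\{g\in D\,;\ g(\omega)\in I(\omega)^\perp\text{ for all }\omega\in\Omega\}.
\end{equation}
This module contains $x$ and $y$, hence it is primitive. If $I$ is finitely generated, the subspace $I(\omega)$ depends on $\omega$ in a locally constant way. Using functions supported on small clopen sets, we see that $(R:I)(\omega)=I(\omega)^\perp$. Applying \eqref{inverse} to $(R:I)$ now gives \eqref{tclosure} for finitely generated $I$.

In general, $I^t$ is the union of the ideals $F^t$ with $F\sub I$ primitive and finitely generated. So it is contained in the right side of \eqref{tclosure}. Conversely, let $f$ belong to the right side. For each $\omega$ there is such an $F$ with $f(\omega)\in\ol{F(\omega)}$, and this relation persists in a neighborhood of $\omega$. By compactness a single $F$ works on all of $\Omega$. Then $f\in F^t\sub I^t$, and the claim is proved.

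We show that each primitive $I$ is $t$-regular. For $f\in I$, choose $f'\in D$ with $f'(\omega)=f(\omega)^{-1}$ where $f(\omega)\neq 0$, and $f'(\omega)=0$ elsewhere. Let $X$ be the $R$-module generated by $x$, $y$ and all the $f'$. Then $X$ is primitive, and $X(\omega)$ is spanned by the inverses of the nonzero elements of $I(\omega)$. Hence $(I^2X)(\omega)$ contains $I(\omega)$, with equality when $\dim I(\omega)\leq 1$. In every case the two subspaces have the same closure, so $(I^2X)^t=I^t$ by \eqref{tclosure}. Thus $R$ is Clifford $t$-regular.

Finally, for $\omega\in\Omega$ let $M_\omega:=\{f\in R\,;\ f(\omega)=0\}$. It is a maximal ideal of $R$ and contains $x$ and $y$. We have $M_\omega(\omega)=0$ and $M_\omega(\eta)=k$ for $\eta\neq\omega$. So the $M_\omega$ are distinct, and they are $t$-ideals by \eqref{tclosure}. Hence $x$ lies in infinitely many $t$-maximal ideals.
\end{proof}

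\end{document}
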